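\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathsf{GF}(2)}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Principal Minors of Nearly Minimal Order]{Recovering Any Magnitude-Symmetric Matrix from Principal Minors of Nearly Minimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a magnitude-symmetric $N\times N$ matrix $K$, let $\ell(K)$ be the least order up to which its principal minors determine all the others. We give a deterministic polynomial-time algorithm that, with no genericity assumption, finds a matrix with the principal minors of $K$ from $O(N^3)$ queries of order at most $\ell(K)+2$. Both bounds are optimal: order $\ell(K)+1$ cannot be achieved in polynomial time unless $\mathsf P=\mathsf{NP}$, and order $\ell(K)+O(1)$ requires $\Omega(N^3)$ queries. For a class that includes the generic matrices of Brunel and Urschel, the algorithm makes $O(N^2)$ queries and attains the order $\ell(K)$ exactly. We also show that a minimal basis of positive simple cycles of a signed graph can be computed in polynomial time, a question they left open.
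\end{abstract}

\maketitle

\section{Introduction}

A determinantal point process (DPP) with kernel $K\in\mathbb R^{N\times N}$ is a random subset of $[N]=\{1,\dots,N\}$ that contains each fixed set $S$ with probability $\det K_S$ \cite{KT}. Learning the kernel leads to the \emph{principal minor assignment problem}: given query access to the principal minors of an unknown matrix, construct a matrix that has them. Large sets are rarely observed in samples, so the order of the queried minors matters as well as their number.

Symmetric matrices can be recovered in polynomial time \cite{RKT}, even from minors of the least possible order \cite{UBMR}. Kernels of signed DPPs are only \emph{magnitude-symmetric}, that is, $|K_{ij}|=|K_{ji}|$ for all $i,j$. Brunel \cite{B} treated dense generic matrices of this kind. The closest work to ours is that of Brunel and Urschel \cite{BU}, who allow any sparsity graph $G$ but impose a genericity condition on four-cycles. They prove that the least sufficient order is a graph invariant $\ell_+$. Their algorithm makes $O(N^2)$ queries of order at most $3\phi_G$, where $\phi_G$ is the largest length of a shortest cycle through two edges; this can be much larger than $\ell_+$. To reach $\ell_+$, their method would need a minimal basis of positive simple cycles, and they remark that finding one might be NP-hard.

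For general matrices, Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}, extending Loewy \cite{L}, characterized the pairs with equal principal minors and gave a polynomial-time test. Aravind et al.\ \cite{A} recover any matrix in randomized polynomial time from evaluations of $\det(K+Y)$, $Y$ diagonal, which involve minors of all orders. They also show that order four suffices for dense matrices with a ``rank-one extension'' property; see \cite{BC} for dense skew-symmetric matrices. These results do not adapt the order of the queries to an arbitrary instance.

\subsection{Our contributions}

For a magnitude-symmetric $K$, let $\ell(K)$ be the least $\ell\ge2$ such that every magnitude-symmetric matrix sharing the principal minors of $K$ of order at most $\ell$ shares all of them. If $\ell(K)\geq 3$, every correct recovery algorithm must query a minor of order at least $\ell(K)$ on input $K$. We determine how close an efficient algorithm can come to this bound.

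Our main result, Theorem \ref{thm:main} in Section \ref{sec:alg}, recovers \emph{every} magnitude-symmetric matrix in deterministic polynomial time from $O(N^3)$ minors of order at most $\ell(K)+2$. Theorems \ref{thm:hard} and \ref{thm:cubic} show that neither the additive constant (unless $\mathsf P=\mathsf{NP}$) nor the number of queries can be improved. Both losses come from one configuration, the flat quadruple, described in Section \ref{sec:low}. Without it, and in particular under the hypothesis of \cite{BU}, the algorithm uses $O(N^2)$ minors of order at most $\ell(K)$. Thus the bound $3\phi_G$ of \cite[Theorem 2]{BU} becomes the optimal $\ell_+$, which we show is at most $\phi_G$ (Corollary \ref{cor}). We consider exact minors only.

There are two ingredients. In Section \ref{sec:first} we find a smallest principal minor on which two given matrices differ (Theorem \ref{thm:first}). The use of a short list of candidates goes back to Horton \cite{H}, and shortest cycles through two edges occur in the rooted cycle bases of \cite{EMP}. Our reduction to $4\times4$ Schur complements is a quantitative form of the passage to $(K+Y)^{-1}$ in \cite{L,CGGR,A}. In Section \ref{sec:affine} we handle the nonlinear constraints that flat quadruples place on the unknown signs. The decomposition used there is inspired by those for comparability graphs \cite{G} and tournaments \cite{BILT}.

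\subsection{Notation and Definitions}

We write $A_{I,J}$ for the submatrix with rows $I$ and columns $J$, $A_S=A_{S,S}$, and $\Delta_S(A)=\det A_S$. Small sets are written as words, and $S+x=S\cup\{x\}$. Two matrices \emph{agree on} $S$ if they have the same $\Delta_S$, and are \emph{equivalent} if they agree on every set. For disjoint $I,J$, not necessarily covering $[N]$, we call $I|J$ a \emph{cut} of $A$ if $A_{I,J}$ and $A_{J,I}$ have rank at most one. Running times count arithmetic operations, comparisons and square roots; for rational $K$ they are also polynomial in the bit size.

Fix a magnitude-symmetric $K$. Its sparsity graph $G=([N],E)$ has an edge $ij$ when $i\ne j$ and $K_{ij}\neq0$. The \emph{charge} $\epsilon\in\F^E$ equals $1$ on the edges with $K_{ij}K_{ji}<0$. All our cycles are simple. For a walk $\Gamma$ and $t\in\F^E$, let $A(\Gamma)$ be the product of the entries of $A$ along $\Gamma$, and $t(\Gamma)$ the sum of the values of $t$. A word in this position denotes a closed walk, so $A(ijk)=A_{ij}A_{jk}A_{ki}$. A closed walk is \emph{positive} if $\epsilon(\Gamma)=0$ and \emph{negative} otherwise.

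Let $t\circ A$ result from $A$ by negating $A_{ij}$ and $A_{ji}$ whenever $t_{ij}=1$. The magnitude-symmetric matrices that agree with $K$ up to order two form the affine space
\[\cS=\{t\circ K:t\in\F^E\}.\]
Transposition $A\mapsto\epsilon\circ A$ and \emph{switching} $A\mapsto DAD$, with $D$ a diagonal sign matrix, preserve all principal minors. Up to switching, $t$ is determined by its values on cycles. A \emph{scaling} multiplies row $i$ by some $d_i\neq0$ and column $i$ by $\pm d_i$, in all members of $\cS$ at once. It preserves cuts, agreement, and the charges of cycles.

\section{Principal Minors and Flat Quadruples}\label{sec:low}

The \emph{cycle sum} $\omega_S(A)$ is the sum of $\prod_{i\in S}A_{i\sigma(i)}$ over the cyclic permutations $\sigma$ of $S$ (see \cite{LS}). By the Leibniz formula, $\omega_S$ equals $(-1)^{|S|-1}\Delta_S$ plus an integer polynomial in the minors of proper subsets of $S$. For $A\in\cS$ and $|S|\ge3$, the two orientations of a negative cycle cancel, so
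\begin{equation}\label{eq:omega}
\omega_S(A)=2\sum_C A(C),
\end{equation}
where $C$ runs over the positive Hamiltonian cycles of $G[S]$.

Let $Q=\{1,2,3,4\}$ be a clique. The values of any $t$ on its four triangles add up to zero. Hence they are all equal, or $t$ \emph{splits} $Q$ in exactly one of three ways, where splitting as $12|34$ means
\[t(123)=t(124)\ne t(134)=t(234).\]
We have $t(uxvy)=1$ exactly when $t$ splits $Q$ as $ux|vy$ or $uy|vx$.

If all four triangles are negative, a scaling makes $A_Q$ skew-symmetric off the diagonal. Put $\xi_1=A_{12}A_{34}$, $\xi_2=-A_{13}A_{24}$ and $\xi_3=A_{14}A_{23}$. Then
\begin{equation}\label{eq:xi}
\omega_Q(A)=-2(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3),\qquad \det A_{12,34}=-(\xi_2+\xi_3),
\end{equation}
and similarly, up to sign, for the other two pairings. We call such a quadruple \emph{flat} if $|\xi_1|=|\xi_2|=|\xi_3|$. Flatness depends only on minors of order at most two, and is excluded by \cite[Condition 1(i)]{BU}.

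A flat quadruple is a \emph{diamond} of $A$ if $\xi_1=\xi_2=\xi_3$. By \eqref{eq:xi}, two members of $\cS$ agree on a flat quadruple if and only if it is a diamond of both or of neither. In a diamond none of the three pairings is a cut, and in any other flat quadruple exactly two are.

After scaling, the off-diagonal entries of a flat quadruple are $\pm1$, and describe a tournament with $i\to j$ when $A_{ij}=1$. A diamond has exactly one cyclic triangle, and the other tournaments on four vertices have zero or two. A tournament without diamonds becomes transitive when it is switched so that one vertex is a source. In particular, all transitive tournaments on a given set, viewed as skew-symmetric matrices, are equivalent, and so are all those without diamonds.

The first lemma is the source of the additive constant two. A \emph{handle at $uv$} of a flat quadruple $\{u,v,x,y\}$ is an induced cycle $Z$ through the edge $uv$ whose other vertices are distinct from and nonadjacent to $x$ and $y$.

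\begin{lemma}\label{lm:handle}
Given such a handle, the sign of $A(uxvy)$, for $A\in\cS$, can be computed in polynomial time from the minors of $A$ on the five sets $uvxy$, $Z$, $Z+x$, $Z+y$ and $Z+x+y$.
\end{lemma}

\begin{proof}
No other subset of $Z+x+y$ has a positive Hamiltonian cycle, so these minors determine all its cycle sums. Scale the quadruple to a tournament, and let $P$ be the path $Z-uv$ from $u$ to $v$. If $Z$ is negative, then $\omega_{Z+x}\,\omega_{Z+y}=4A(P)^2A(uxvy)$. If $Z$ is positive, then
\[\omega_{Z+x+y}=2A(P)A_{xy}(A_{vx}A_{yu}-A_{vy}A_{xu}),\]
which vanishes exactly when $A(uxvy)=1$. So the sign is determined. Up to switching there are only $16$ sign patterns on $Z+x+y$, and we may try them all.
\end{proof}

\section{Finding a Differing Principal Minor of Minimal Order}\label{sec:first}

Let $w_i=2^N+2^{i-1}$ and $\|S\|=2\sum_{i\in S}w_i$. These numbers order the subsets of $[N]$ totally, with smaller cardinalities first; the words \emph{first} and \emph{before} refer to this order. Give the edge $ij$ length $w_i+w_j$, so that a cycle with vertex set $S$ has length $\|S\|$. Shortest paths are induced, hence determined by their vertex sets, hence unique. Let $P_{ij}$ be the shortest path from $i$ to $j$, and $d_{ij}$ its length. Then $d_{ij}\geq w_i+w_j$ for $i\ne j$, with equality exactly for edges.

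Let $[ijk]$ be the closed walk $P_{ij}P_{jk}P_{ki}$, and $p_{ijk}$ its length. It is \emph{degenerate} if one of the three paths contains the remaining corner. It then uses every edge an even number of times, so every $t$ vanishes on it. A set $T=\{1,2,3,4\}$ in one component of $G$ is a \emph{negative quadruple} if its four walks $[ijk]$ are negative. We define splitting for $T$ as before, with $[ijk]$ in place of $ijk$.

We work with power series in $\tau$. The order of vanishing is denoted by $\val$, and $o(\tau^W)$ stands for a series with $\val>W$. Put $\hat A_{ij}=\tau^{w_i+w_j}A_{ij}$. For $T\subseteq[N]$ and $R=[N]\setminus T$, consider the Schur complement
\[M=\hat A_T-\hat A_{T,R}(\mathrm{Id}+\hat A_R)^{-1}\hat A_{R,T}.\]
For $I,J\subseteq T$ of equal size, listing $U$ last in both rows and columns,
\begin{equation}\label{eq:schur}
\det M_{I,J}=\sum_{U\subseteq R}\det\hat A_{I\cup U,J\cup U}\Big/\sum_{U\subseteq R}\det\hat A_U .
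\end{equation}
Expanding the inverse expresses $M_{ij}$ as a sum over walks with interior in $R$. So if $i\neq j$ and $P_{ij}$ has $n$ interior vertices, all in $R$, the leading term of $M_{ij}$ is $(-1)^nA(P_{ij})\tau^{d_{ij}}$.

For $T=\{1,2,3,4\}$, define
\[\lambda_A(12|34)=d_{12}+d_{34}+\val\det M_{12,34}.\]
Call $T\cup U$ a \emph{linking set} for $12$ and $34$ if $\det A_{12\cup U,34\cup U}\ne0$. The terms in the numerator of \eqref{eq:schur} have distinct degrees. Hence $\lambda_A(12|34)$ is finite exactly when a linking set exists, and if $12$ and $34$ are edges, it equals $\|S\|$ for the first linking set $S$.

\begin{lemma}\label{lm:schur}
Let $A\in\cS$ and $B=t\circ A$. In (i) and (ii), assume that $A$ and $B$ agree on all sets before $S$, and let $W=\|S\|$.
\begin{enumerate}[(i)]
\item Let $i,j,k\in S$, with $[ijk]$ positive and nondegenerate. If $t[ijk]=1$, then $p_{ijk}\ge W$. If $p_{ijk}=W$, then $A$ and $B$ agree on $S$ if and only if $t[ijk]=0$.
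\item Let $T\subseteq S$ be a negative quadruple. If $t$ does not split $T$, then $A$ and $B$ agree on $S$. If $t$ splits $T$ as $12|34$, then $\lambda_A(12|34)\ge W$, with equality if and only if they disagree on $S$.
\item If $A$ and $B$ are equivalent and $t$ splits a negative quadruple as $12|34$, then $\lambda_A(12|34)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M,M'$ be the Schur complements of $A,B$ on a set $T\subseteq S$. By \eqref{eq:schur} and the relation between minors and cycle sums,
\begin{equation}\label{eq:diff}
\begin{aligned}
\omega_I(M)-\omega_I(M')&=o(\tau^W)\qquad\text{for }I\subsetneq T,\\
\omega_T(M)-\omega_T(M')&=\pm\big(\Delta_S(A)-\Delta_S(B)\big)\tau^W+o(\tau^W).
\end{aligned}
\end{equation}
For (i), take $T=ijk$. The leading term of $\omega_T(M)$ is $\pm2A([ijk])\tau^{p_{ijk}}$, and that of $\omega_T(M')$ is $(-1)^{t[ijk]}$ times as much. Both claims follow from \eqref{eq:diff}.

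In (ii), no triangle of $T$ is degenerate, so $\val M_{ij}=d_{ij}$. Put $\mu_{ij}=M_{ij}M_{ji}$. Fix a triple $ijk\subset T$, let $f=M(ijk)$ and $g=M(ikj)$, and let primes refer to $M'$. The series $f$ and $g$ have valuation $p_{ijk}$ and opposite leading terms. Also $fg=\mu_{ij}\mu_{jk}\mu_{ki}$. Each of these three factors has valuation at most $p_{ijk}$, by the triangle inequality, and differs from its primed version by $o(\tau^W)$. Therefore
\[(f'-f)(f'-g)=f'(f'+g'-f-g)+(fg-f'g')=o(\tau^{W+p_{ijk}}).\]
If $t[ijk]=0$, then $\val(f'-g)=p_{ijk}$, and so $f'=f+o(\tau^W)$. If $t[ijk]=1$, then likewise $f'=g+o(\tau^W)$.

Let $p^*$ be the largest $p_{ijk}$ in $T$, and write $u\approx u'$ if $\val(u/u'-1)>\max(0,W-p^*)$. This equivalence relation respects products and quotients. We have shown that $\mu'_{ij}\approx\mu_{ij}$, and that $M'(ijk)\approx M(ijk)$ or $M'(ijk)\approx M(ikj)$ according as $t[ijk]$ is $0$ or $1$. Every four-cycle product
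\[M(ijkl)=M(ijk)M(ikl)/\mu_{ik}\]
has valuation at least $p^*$, again by the triangle inequality. For such products, $\approx$ therefore implies equality up to $o(\tau^W)$.

Transposing $B$ if necessary, assume $t[123]=0$. If $t$ does not split $T$, all four-cycle products of $M$ and $M'$ are equal up to $o(\tau^W)$, and \eqref{eq:diff} gives agreement on $S$. Suppose that $t$ splits $T$ as $12|34$. Decomposing the cycle $1324$ along its two diagonals gives
\[M'(1324)\approx M(1324),\qquad M'(1324)\approx M(1423),\]
and similarly for its reverse $1423$. Hence the four ratios
\[\rho=\frac{M(1324)}{\mu_{14}\mu_{23}}=\frac{M_{13}M_{24}}{M_{14}M_{23}},\qquad \bar\rho=\frac{M(1423)}{\mu_{14}\mu_{23}},\qquad\rho',\qquad\bar\rho'\]
are all related by $\approx$. Define
\[\begin{aligned}
a&=M(123)M(134)/\mu_{13},& b&=M(132)M(143)/\mu_{13},\\
c&=M(123)M(143)/\mu_{13},& d&=M(132)M(134)/\mu_{13}.
\end{aligned}\]
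The products of $M$ along $1234$, $1432$, $1243$, $1342$ are $a,b,\rho c,\bar\rho d$. Those of $M'$ are therefore $\approx c,d,\rho a,\rho b$. It follows that
\[\omega_T(M)-\omega_T(M')=(1-\rho)(a+b-c-d)+o(\tau^W).\]
Here $1-\rho=-\det M_{12,34}/(M_{14}M_{23})$, while
\[a+b-c-d=\big(M(123)-M(132)\big)\big(M(134)-M(143)\big)/\mu_{13}\]
has valuation $d_{12}+d_{23}+d_{34}+d_{14}$. The main term thus has valuation $\lambda_A(12|34)$, and (ii) follows from \eqref{eq:diff}. In (iii), the differences in \eqref{eq:diff} vanish, so the same computation applies with every $W$.
\end{proof}

We next show that one of these configurations is always present. The argument is the winding-number proof of Tucker's lemma in the plane.

\begin{lemma}\label{lm:tucker}
Let $S$ be the first set on which $A\in\cS$ and $t\circ A$ disagree. Then $G[S]$ has a positive Hamiltonian cycle $C$ with $t(C)=1$, and either
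\begin{enumerate}[(a)]
\item $C=[vab]$ for a vertex $v$ and an edge $ab$ of $C$, or
\item two disjoint edges $12$ and $34$ of $C$ form a negative quadruple that $t$ splits as $12|34$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle $C=v_0v_1\dots v_n$, with $v_n=v_0$, exists by \eqref{eq:omega}. Label each walk by $h=(t,t+\epsilon)\in\F^2$, so that $h(C)=11$ and negative closed walks have label $01$ or $10$. Suppose that $h[vab]=11$ for a vertex $v$ and an edge $ab$ of $C$. Then $p_{vab}\ge\|S\|$ by Lemma \ref{lm:schur}(i), so the two arcs of $C-ab$ starting at $v$ are shortest paths. This is (a).

Otherwise, for $0\le i\le j\le n$, let $H(i,j)$ be the label of the arc from $v_i$ to $v_j$ closed up by $P_{v_jv_i}$. The values of $H$ at adjacent grid points differ by some $h[vab]$, and so never by $11$. Place $00,01,11,10$ around a circle. Each grid step then turns $H$ by $0$ or $\pm1$ quarter turns.

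From $(0,0)$ to $(0,n)$, the label goes from $00$ to $11$, so it turns by some $r\equiv2\pmod4$. Since $H(j,n)=H(0,j)+11$, it turns by $r$ again from $(0,n)$ to $(n,n)$. It does not turn on the staircase back to $(0,0)$, because $H(i,i)=H(i,i+1)=00$. The total $2r$ is nonzero, so $H$ makes a full turn around some unit square $\{i,i+1\}\times\{j,j+1\}$. Two opposite sides of this square have difference $01$, and the other two have difference $10$. These are the labels of the four triangles on $v_i,v_{i+1},v_j,v_{j+1}$. As they are nonzero, the four vertices are distinct, and (b) holds.
\end{proof}

Let $\mathcal F(A)$ consist of the vertex sets of the walks $[vab]$ with $ab\in E$, together with the first linking set, if any, of each ordered pair of disjoint edges.

\begin{theorem}\label{thm:first}
For $A\in\cS$, the family $\mathcal F(A)$ can be computed in deterministic polynomial time. For every $B\in\cS$ not equivalent to $A$, it contains the first set on which $A$ and $B$ disagree.
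\end{theorem}

\begin{proof}
The second claim follows from Lemma \ref{lm:tucker} and, in case (b), Lemma \ref{lm:schur}(ii). To find a first linking set, append to $A_{12\cup R,34\cup R}$ the unit columns $e_i$, $i\in R$. Consider the column bases that contain columns $3$ and $4$ and, for each $i\in R$, exactly one of column $i$ and $e_i$. They correspond to the sets $U$ with $\det A_{12\cup U,34\cup U}\neq0$. They are also the common bases of a linear matroid and a partition matroid. Give column $i\in R$ weight $w_i$ and all other columns weight zero. A common basis of minimum weight can be found in polynomial time \cite{F}.
\end{proof}

The same configurations show that, apart from flat quadruples, each successive minor imposes only affine conditions on the signs.

\begin{lemma}\label{lm:pi}
Let $S$ be the first set on which $A,B\in\cS$ disagree, and suppose that $S$ is not a flat quadruple. Let $\cE$ be the set of members of $\cS$ that agree with $A$ before $S$. One can compute in polynomial time an affine map $\pi:\cS\to\F^2$ such that, on $\cE$, the minor $\Delta_S$ is a function of $\pi$. This function does not take one value at three points and another at the fourth.
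\end{lemma}

\begin{proof}
We find a triple or quadruple as in Lemma \ref{lm:tucker} by enumeration. In case (a), take $\pi(t\circ A)=(t(C),0)$ and apply Lemma \ref{lm:schur}(i). In case (b), take
\[\pi(t\circ A)=\big(t[123]+t[124],\;t[123]+t[134]\big).\]
By Lemma \ref{lm:schur}(ii), $\Delta_S$ is a function of $\pi$ on $\cE$. Suppose that it has the excluded form, and choose $A^*\in\cE$ over one of the three points. By the same lemma, one of the three values of $\lambda_{A^*}$ on the pairings of $T=\{1,2,3,4\}$ equals $\|S\|$, and the other two are larger.

Let $\sigma_1=d_{12}+d_{34}$, $\sigma_2=d_{13}+d_{24}$ and $\sigma_3=d_{14}+d_{23}$, and number the values $\lambda_i$ accordingly. For $\{i,j,k\}=\{1,2,3\}$, we have $\lambda_i\ge\sigma_i+\min(\sigma_j,\sigma_k)$, with equality if $\sigma_j\ne\sigma_k$. So the least $\lambda_i$ is attained twice unless $\sigma_1=\sigma_2=\sigma_3$. Since $12$ and $34$ are edges, it follows that $T$ is a clique. By \eqref{eq:xi}, now $\lambda_i\ge\|T\|$, with strict inequality exactly when $\xi_j+\xi_k=0$. These three sums cannot all vanish, so $S=T$. Two of them do vanish, so $T$ is flat, a contradiction.
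\end{proof}

\begin{proposition}\label{prop:hull}
Let $B_0,\dots,B_d\in\cS$ agree on all sets before a given set (or on all sets). Any $B$ in their affine hull with the same diamonds as $B_0$ agrees with them on those sets.
\end{proposition}

\begin{proof}
Otherwise, let $S$ be the first set on which $B$ and $B_0$ disagree. It is not a flat quadruple, so Lemma \ref{lm:pi} applies. The point $\pi(B)$ differs from all the $\pi(B_j)$ but lies in their affine hull. In $\F^2$, this forces the $\pi(B_j)$ to cover the other three points, which the lemma excludes.
\end{proof}

We pause to settle the graph-theoretic question of \cite{BU}. There, $\ell_+$ is the least $\ell\geq2$ such that the positive cycles with at most $\ell$ edges span all positive cycles over $\F$. The invariant $\phi_G$ is the maximum, over pairs of edges lying on a common cycle, of the least number of edges of such a cycle (and $2$ for a forest). A basis of positive cycles is \emph{minimal} if its sorted list of sizes is lexicographically least.

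\begin{corollary}\label{cor}
A minimal basis of positive cycles can be computed in polynomial time. Moreover, $\ell_+\le\phi_G$.
\end{corollary}

\begin{proof}
Subdivide every edge, giving its charge to one half, and let $A$ be a $\{0,\pm1\}$-matrix with the resulting charged graph. All cycles are now induced. Greedily selecting independent positive cycles in our order gives a minimal basis. For each selected cycle $C$, some $t$ has $t(C)=1$ and vanishes on all earlier positive cycles. By \eqref{eq:omega}, $V(C)$ is the first set on which $A$ and $t\circ A$ disagree. So it suffices to run the greedy algorithm on the positive cycles in $\mathcal F(A)$.

For the second claim, assume $\ell_+\ge3$, and take $A$ with charged graph $(G,\epsilon)$ and algebraically independent magnitudes. By \cite[Theorem 1]{BU}, $\ell(A)=\ell_+$, so some first disagreement $S$ has order $\ell_+$. In case (a) of Lemma \ref{lm:tucker}, every cycle through $v$ and $ab$ has length at least $\|S\|$. In case (b), every cycle through $12$ and $34$ spans a linking set, since its two paths from $12$ to $34$ contribute a monomial to the determinant that no other term shares. In both cases $|S|\le\phi_G$.
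\end{proof}

The inequality is sharp for every graph, as the proof of \cite[Theorem 2]{BU} gives a charge with $\ell_+\ge\phi_G$.

\section{Properties of Affine Spaces of Candidates}\label{sec:affine}

Our algorithm maintains an affine subspace $\cL=\{t\circ K:t\in L\}$ of $\cS$, where $L$ is a linear space. Call a matrix \emph{admissible} if it has the same diamonds as $K$. To use Proposition \ref{prop:hull}, we need admissible matrices that span $\cL$. In this section we find them, provided that $\cL$ has certain closure properties.

Fix $k\ge3$. A set $U$ is \emph{$k$-chordal} if $G[U]$ has no induced cycle with more than $k$ vertices. A cycle is \emph{fixed} if every $t\in L$ vanishes on it, and a \emph{fixed cut} is a cut of every member of $\cL$. Throughout the section we assume:
\begin{enumerate}
\item[(C0)] $\cL$ contains every member of $\cS$ that agrees with $K$ on all $k$-chordal sets.
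\item[(C1)] For each $3$-chordal $U$ with $|U|\le5$, the space $\{B_U:B\in\cL\}$ is the affine hull of those of its members that are equivalent to $K_U$.
\item[(C2)] If a flat quadruple $\{u,v,x,y\}$ has a handle at $uv$ with at most $k$ vertices, then $uxvy$ is fixed.
\end{enumerate}
Note that (C1) covers all four-sets containing a triangle and all five-sets containing a four-clique.

\begin{lemma}\label{lm:local}
Let $uxy$ and $vxy$ be distinct negative triangles, and $Q=\{u,v,x,y\}$.
\begin{enumerate}[(i)]
\item If neither $ux|vy$ nor $uy|vx$ is a cut of $K$, then $uxvy$ is fixed.
\item The same holds if $Q$ is flat and, for some $s\notin Q$, no cut of $K$ arises from these two pairings by adding $s$ to one side.
\item If $Q$ is flat, both pairings are cuts of $K$, and $uxvy$ is fixed, then no $t\in L$ splits $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1), it suffices to consider $t\in L$ that preserve all minors within $Q$, or within $Q+s$ for (ii). Suppose that $t(uxvy)=1$. Then $uv$ is an edge, since otherwise the positive cycle $uxvy$ is the only Hamiltonian cycle of $G[Q]$. The triangles $uvx$ and $uvy$ have equal charge. They are negative, since otherwise $t$ vanishes on both. So $Q$ is a negative quadruple, split by $t$ along one of our two pairings, say $ab|cd$. Lemma \ref{lm:schur}(iii), applied to the submatrix for both $ab|cd$ and $cd|ab$, shows that $ab|cd$ is a cut. This proves (i). In (iii), the only splitting left is $uv|xy$, and it is excluded in the same way because it is not a cut.

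In (ii), Lemma \ref{lm:schur}(iii) also gives $\det K_{abs,cds}=\det K_{cds,abs}=0$. Since $K_{ab,cd}$ has rank one, so does $K_{ab,cds}$ or $K_{abs,cd}$. Likewise, so does $K_{cds,ab}$ or $K_{cd,abs}$. Neither $ab|cds$ nor $abs|cd$ is a cut, so exactly one of $K_{ab,cds}$ and $K_{cds,ab}$ has rank one. This means that $sacb$ is a negative cycle, and hence that $sab$ is a positive triangle. Similarly, $scd$ is a positive triangle. Each triangle of $Q$ is negative, so it contains an even number of pairs $ij$ with $sij$ positive. These pairs therefore form a four-cycle through $ab$ and $cd$. Now $t$ vanishes on positive triangles, hence on this four-cycle, contradicting the splitting.
\end{proof}

By (i), no $t\in L$ splits a diamond of $K$. So a member of $\cL$ can fail to be admissible only by having extra diamonds. We show that each of these lies in a rigid structure. A \emph{bundle} is a partition of a set $X\subseteq[N]$ into at least four parts such that:
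\begin{enumerate}
\item[(B1)] after a scaling, $K_{uv}=-K_{vu}=\pm1$ for $u,v$ in different parts;
\item[(B2)] $F\,|\,X\setminus F$ is a fixed cut for each part $F$;
\item[(B3)] no diamond of $K$ meets four parts.
\end{enumerate}
Each member of $\cL$ can then be switched to be constant on $F\times F'$ for all distinct parts $F,F'$. A \emph{transversal} consists of one vertex from each part. A \emph{bridge} is a path with ends in different parts whose interior is nonempty and disjoint from $X$.

\begin{lemma}\label{lm:bundle}
Let $Q$ be a diamond of some member of $\cL$ but not of $K$. Then there is a bundle in which $Q$ meets four parts and every bridge has more than $k$ vertices.
\end{lemma}

\begin{proof}
The singletons of $Q$ form a bundle. Among the bundles in which $Q$ meets four parts, choose one with $X$ maximal and, subject to this, with the least number $m$ of parts. Fix a scaling as in (B1).

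\medskip\noindent\textbf{Claim 1.} \emph{No transversal $P$ can be partitioned into sets $I,J$ of size at least two so that $uxvy$ is fixed for all distinct $u,v\in I$ and $x,y\in J$.}

\smallskip
Suppose it can. We first find a partition of $P$, with sides of size at least two, that is a fixed cut. Switch $K_P$ to a transitive tournament, and arrange $P$ on a circle in that order. Every interval forms a cut with its complement, so we are done if $I$ is an interval.

Otherwise, let $I_1,J_1,\dots,I_q,J_q$, $q\geq2$, be the maximal runs of $I$ and $J$ around the circle. Take $t\in L$ and switch it to vanish between $I$ and $J$. If a pair $uv\subseteq I$ crosses a pair $xy\subseteq J$, Lemma \ref{lm:local}(iii) gives $t_{uv}=t(uvx)=t(uxy)=t_{xy}$. A pair joining $I_a$ to $I_b$, $a\neq b$, crosses every pair joining $J_{a-1}$ to $J_a$ or $J_{b-1}$ to $J_b$, and the same holds with $I$ and $J$ exchanged. So $t$ has one common value on all pairs inside $I$ or $J$ that join different runs. A four-cycle has an even number of edges inside $I$ or $J$, so it is fixed if each of its edges joins different runs. Thus $I_1\cup J_1$ and its complement form a fixed cut.

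By (B2), this fixed cut extends to the corresponding unions of parts. It does not divide $Q$ into two pairs, since $Q$ is a diamond of some member. Merging the parts on the side containing at most one vertex of $Q$ contradicts the minimality of $m$.

\medskip\noindent\textbf{Claim 2.} \emph{Each vertex $s\notin X$ has neighbors in at most one part.}

\smallskip
Call $K_{su}K_{us}$ the \emph{type} of $u\in X$. If $u,x,v$ lie in different parts and $ux|vs$ is a cut, then $u$ and $x$ have the same type. By Lemma \ref{lm:local}(ii) and Claim 1, no transversal divides into two sets of size at least two with no type in common. So in each transversal some type occurs at least $m-1$ times. This type does not change when one representative is replaced, so it is the same type $\theta$ for all transversals. Consequently all vertices of other types lie in a single part. If $\theta=0$, we are done. Otherwise, scale $s$ so that $\theta=-1$. We will extend the bundle to $X+s$, contradicting maximality. Observe first that
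\begin{itemize}
\item[$(*)$] $s$ can be added to a part $F$ if, for some $p\in F$, the pairing $sp|xy$ is a fixed cut whenever $x,y$ lie in two distinct parts other than $F$.
\end{itemize}
Indeed, rows $s$ and $p$ are then proportional on $X\setminus F$ in every member of $\cL$.

\smallskip\noindent\textbf{Case I:} \emph{Some $p\in X$ has type other than $\theta$.}
Let $P$ be any transversal containing $p$. By Lemma \ref{lm:local}(i) and the remark on types, $supv$ is fixed for all distinct $u,v\in P-p$. Divide $P-p$ into $I$ and $J$ according to the sign of $K_{su}K_{pu}$, with $|I|\ge2$. For $u,v\in I$ and $x\in J$, the signs show that $ux|vps$ is not a cut, and the types show that $uxs|vp$ is not a cut. The same holds with $u,v$ exchanged, so $uxvp$ is fixed by Lemma \ref{lm:local}(ii). Adding two such cycles shows that $uxvy$ is fixed for $x,y\in J$. Claim 1, applied to $I$ and $J+p$, forces $J=\emptyset$. Hence $(*)$ applies.

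\smallskip
From now on, all types equal $-1$. We check that $P+s$ contains no diamond of $K$, for any transversal $P$. Switch so that $s$ is a source; such a diamond is then $s$ together with a cyclic triangle $abc$ of $P$. Four vertices of $P$ contain zero or two cyclic triangles. So $P$ is partitioned into the nonempty sets $P_a,P_b,P_c$ of vertices forming a cyclic triangle with $bc$, $ca$, $ab$, respectively. Switch $t\in L$ to vanish on the edges at $s$. As $t$ splits no diamond, it is constant on the edges of each cyclic triangle. For $x\in P_a$ this gives $t_{xb}=t_{xc}=t_{bc}$. If also $y\in P_b-b$, the second cyclic triangle in $\{x,b,c,y\}$ contains $xy$, so $t_{xy}=t_{bc}$. By symmetry, $t$ is constant on all edges between different classes. The largest class and its complement contradict Claim 1.

\smallskip\noindent\textbf{Case II:} \emph{For some part $F$, some distinct $u,u'\in F$ and some $r\in X\setminus F$, no pairing of $\{s,u,u',r\}$ is a cut of $K$.}
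Then $usu'r$ is fixed, so $uu'|sr$ is a cut of no member of $\cL$. Let $x,y$ lie in two distinct parts other than $F$, and let $B\in\cL$ agree with $K$ on all subsets of $\{s,u,u',x,y\}$. Switch $B$ so that rows $u$ and $u'$ coincide on $X\setminus F$; then $B_{su}=-B_{su'}$. The terms $\xi_i$ of the quadruples $\{s,u,x,y\}$ and $\{s,u',x,y\}$ thus differ only in the sign of $\xi_1$. Neither is a diamond, so $\xi_2+\xi_3=0$, and $su|xy$ is a cut of $B$. By (C1) it is a fixed cut, and $(*)$ applies.

\smallskip\noindent\textbf{Case III:} \emph{Otherwise.}
For each part $F$ in turn, choose $r\in X\setminus F$ and switch so that $K_{ru}=1$ for all $u\in F+s$. Define a digraph on $F+s$ by letting $a\to b$ unless $(K_{ab},K_{ba})=(-1,1)$. Any two vertices are joined by at least one arc. So the strong components are linearly ordered, with $K_{ab}=1=-K_{ba}$ whenever $a$ is in an earlier component than $b$. We need two observations.

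First, every bipartition of a strong component is crossed by a directed cycle of length two or three. Indeed, take a shortest directed cycle $v_1v_2\dots$ meeting both sides, with $v_1,v_2$ on different sides, and suppose its length is at least four. Then $v_3\not\to v_1$, so we can skip $v_2$, and $v_3$ must be on the side of $v_1$. Either arc between $v_2$ and $v_4$ now gives a shorter cycle meeting both sides.

Second, let $a\to b\to c\to a$ with $b\not\to a$, and let $z$ be a vertex such that $K_{zu}=-K_{uz}$ has the same nonzero value for $u=a,b,c$. Then neither $ac|bz$ nor $bc|az$ is a cut, since these would give $b\not\to c$ and $c\not\to a$, respectively.

The vertex $s$ lies on no two-cycle. If it lay on a directed triangle, the second observation, with $z=r$ and the two arcs at $s$, would put us in Case II. So $\{s\}$ is a strong component. Now let $F'\subseteq F$ be a strong component and $y\in(F+s)\setminus F'$. We claim that $aybr$ is fixed for all distinct $a,b\in F'$. By the first observation and addition of cycles, we may assume that $a\to b$ lies on a directed cycle of length two or three. If also $b\to a$, then neither $ay|br$ nor $ar|by$ is a cut, as either would force $K_{ab}=-K_{ba}=\pm1$. So Lemma \ref{lm:local}(i) applies. Otherwise $a\to b$ lies on a triangle $abc$, and Lemma \ref{lm:local}(ii) applies with fifth vertex $c$, by the second observation with $z=y$ and $z=r$.

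Hence $\{s\}$ and the strong components of all the parts form a partition of $X+s$ satisfying (B1) and (B2). For (B3), take four vertices in different new parts. If no two lie in the same old part, we have already seen that they form no diamond. If exactly two lie in some old part, they have a cut, by (B2) or the failure of Case II. If at least three do, they can be switched to a transitive tournament. This proves Claim 2.

\medskip
Finally, take a bridge with the fewest vertices, with ends $u,v$, and a transversal $P$ containing $u$ and $v$. By Claim 2 the bridge has at least two interior vertices. By minimality, it forms an induced cycle with the edge $uv$, and its interior has no neighbor in $P\setminus uv$. So it gives a handle at $uv$ for every quadruple of $P$ containing $u,v$. If it had at most $k$ vertices, (C2) would contradict Claim 1.
\end{proof}

For distinct parts $F,F'$ of this bundle, let the \emph{flip} $\varphi_{F,F'}\in\F^E$ be the indicator of the edges between them.

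\begin{lemma}\label{lm:flip}
Every flip belongs to $L$.
\end{lemma}

\begin{proof}
Switch $K$ to be constant between any two parts, and let $T$ be the resulting skew-symmetric $m\times m$ tournament matrix. Flips can turn $T$ into any transitive tournament $T'$, which is equivalent to $T$ by (B3). Let $K'$ be the matrix so obtained.

A $k$-chordal set $U$ contains no bridge, since a shortest one would close up to an induced cycle with more than $k$ vertices. So each component of $G[U\setminus X]$ can be grouped with a single part, giving
\[K_U=D+\Phi T\Phi^{\top},\qquad K'_U=D+\Phi T'\Phi^{\top}.\]
Here $D$ is block diagonal with one block per part, and the columns of $\Phi$ are the indicators of the sets $F\cap U$. For invertible $D$,
\[\det(D+\Phi T\Phi^\top)=\det D\cdot\det(\mathrm{Id}+T\,\Phi^\top D^{-1}\Phi),\]
and $\Phi^\top D^{-1}\Phi$ is diagonal. So the determinant depends on $T$ only through its principal minors, and by continuity the same is true for singular $D$. By (C0), $K'\in\cL$. Two transitive orders that differ by exchanging adjacent parts $F,F'$ now give two members of $\cL$ that differ by $\varphi_{F,F'}$.
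\end{proof}

\begin{proposition}\label{prop:span}
Given $\cL$ satisfying (C0)--(C2) and the list of diamonds of $K$, one can compute in polynomial time, without queries, admissible matrices whose affine hull is $\cL$.
\end{proposition}

\begin{proof}
Let $B\in\cL$ have an extra diamond $Q$. We first compute the bundle of Lemma \ref{lm:bundle}. The set $X$ consists of the vertices with at least two neighbors in $Q$. Distinct $u,v\in X$ lie in the same part if and only if $uv|J$ is a fixed cut for some three-element set $J\subseteq Q\setminus uv$. Necessity follows from (B2). Conversely, if $u,v$ lie in different parts, some $z\in J$ lies in a third part. The flip between the parts of $u$ and $z$ changes only the entry $uz$ of $B_{uv,J}$, and this submatrix cannot have rank one both before and after. Being a cut is an affine condition on the signs, so it can be tested on an affine basis of $\cL$.

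Now apply flips to $B$ so that a transversal becomes transitive, in any prescribed order. We remain in $\cL$ by Lemma \ref{lm:flip}. A flat quadruple containing a flipped edge lies in $X$, as no bridge has three vertices. If it meets four parts, it is now not a diamond. If exactly two of its vertices lie in some part, it has a cut by (B2). If three do, it has only been switched. So $Q$ ceases to be a diamond and no new diamond appears. After at most $\binom N4$ rounds, $B$ is admissible.

Do this for each member of an affine basis of $\cL$. For each flip $\varphi_{F,F'}$ used along the way, also take one admissible matrix and reorder the corresponding bundle in two ways that differ by exchanging adjacent $F,F'$. Both results are admissible, by the previous paragraph, and they differ by $\varphi_{F,F'}$. The affine hull of all these matrices contains the original basis.
\end{proof}

\section{Efficiently Recovering a Matrix from Minors of Nearly Minimal Order}\label{sec:alg}

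\subsection{An Efficient Algorithm}

The algorithm \textsc{Recover} has five steps. Steps 2 and 3 are omitted if there is no flat quadruple.

\medskip\noindent\textbf{Step 1:} Query all minors of order one and two. Set $\cL=\cS$ and $k=3$.

\smallskip
These minors give $K_{ii}=\Delta_i$ and $K_{ij}K_{ji}=\Delta_i\Delta_j-\Delta_{ij}$, and hence $\cS$.

\medskip\noindent\textbf{Step 2:} Determine the diamonds of $K$.

\smallskip
One query reveals whether a given flat quadruple is a diamond, but most of these queries are unnecessary. Use the signs of the edges as coordinates on $\cS$. The indicator that a flat quadruple is a diamond is the parity of its number of cyclic triangles, so it is a sum of functions of three edges forming a triangle. These indicators therefore span a space of dimension $O(N^3)$ over $\F$. We query the quadruples of a basis and deduce the rest.

\medskip\noindent\textbf{Step 3:} Shrink $\cL$ until (C1) and (C2) hold.

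\smallskip
For a set $U$ as in (C1), list the matrices $B_U$, $B\in\cL$, with the same diamonds as $K_U$. If they are all equivalent, they are equivalent to $K_U$. If not, query all subsets of $U$ and discard those not equivalent to $K_U$. In either case, keep only the $B\in\cL$ with $B_U$ in the affine hull of the list. If queries were made, Proposition \ref{prop:hull} shows that $\cL$ shrinks.

For a flat quadruple with $uxvy$ not fixed, look for a shortest handle at $uv$ by breadth-first search. If it has at most $k$ vertices, find the sign of $K(uxvy)$ by Lemma \ref{lm:handle} and impose it on $\cL$. Repeat both operations until neither changes $\cL$.

\medskip\noindent\textbf{Step 4:} Compute admissible $B_0,\dots,B_d$ with affine hull $\cL$, and the first set $S$ on which they do not all agree. If there is none, output $B_0$.

\smallskip
We use Proposition \ref{prop:span} and Theorem \ref{thm:first}. Without flat quadruples, any affine basis will do. By Proposition \ref{prop:hull}, $K$ agrees with the $B_j$ before $S$, and on all sets if $S$ does not exist. So the output is correct. If $S$ exists, some $B_j$ agrees with $K$ on all smaller orders but not on $S$, and therefore
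\begin{equation}\label{eq:safe}
|S|\le\ell(K).
\end{equation}

\medskip\noindent\textbf{Step 5:} Replace $k$ by $\max(k,|S|)$, query $\Delta_S(K)$, shrink $\cL$, and return to Step 3.

\smallskip
As the $B_j$ are admissible, $S$ is not a flat quadruple. Let $\pi$ be as in Lemma \ref{lm:pi}, and let $Y\neq\emptyset$ be the set of points $\pi(B_j)$ with $\Delta_S(B_j)\ne\Delta_S(K)$. Then $\pi(K)\in\pi(\cL)\setminus Y$. If this set has at most two points, it is affine, and we restrict $\cL$ to its preimage. Otherwise $\pi(\cL)=\F^2$ and $|Y|=1$, so the $B_j$ attain the value $\Delta_S(K)$ at two or more points. By Lemma \ref{lm:pi} there are exactly two, and $\pi(K)$ is one of them. We restrict $\cL$ to their preimage.

\begin{theorem}\label{thm:main}
Let $K\in\mathbb R^{N\times N}$ be any magnitude-symmetric matrix. The deterministic algorithm \textsc{Recover} runs in polynomial time and outputs a magnitude-symmetric matrix with the same principal minors as $K$.
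\begin{enumerate}[(i)]
\item It queries $O(N^3)$ principal minors, all of order at most $\ell(K)+2$.
\item If $K$ has no flat quadruple, it queries at most $\binom{N+1}2+|E|$ principal minors, all of order at most $\ell(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every set queried so far is $k$-chordal for the current $k$. For handles, this holds because the only induced cycles of $Z+x+y$ are $Z$ and triangles.

We show by induction on the number of steps, for all inputs at once, that the input stays in $\cL$. If $K'\in\cS$ agrees with $K$ on all $k$-chordal sets, the runs on $K$ and $K'$ have been identical so far. So $K'\in\cL$ by induction, which is (C0). Step 3 supplies (C1) and (C2), so Step 4 is justified, and each restriction described above retains $K$.

Each group of queries in Steps 3 and 5 has bounded size and lowers the dimension of $\cL$, which is initially $|E|$. This gives termination in polynomial time and the stated numbers of queries. The bound on the order in (ii) is \eqref{eq:safe}. If there is a flat quadruple, the members of $\cS$ are not all equivalent, so $\ell(K)\ge3$. Then $k\le\ell(K)$ throughout by \eqref{eq:safe}, and every query has order at most $k+2$.
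\end{proof}

\subsection{Optimality of the Guarantees}

Both lower bounds hold already for skew-symmetric matrices with entries in $\{0,\pm1\}$. For these, the positive cycles are the even cycles.

\begin{theorem}\label{thm:hard}
For each fixed even $k\ge4$, it is NP-hard to distinguish $\ell(K)\le k$ from $\ell(K)\ge k+2$, for a given skew-symmetric $\{0,\pm1\}$-matrix $K$. Consequently, unless $\mathsf P=\mathsf{NP}$, no deterministic polynomial-time algorithm recovers every magnitude-symmetric $K$ from minors of order at most $\ell(K)+1$.
\end{theorem}

\begin{proof}
The following problem is NP-complete \cite[Problem LO4]{GJ}: given three-element subsets (clauses) covering $[n]$, decide whether some $x\in\{0,1\}^n$ has exactly one $1$ in each clause.

Build a graph $H$ whose blocks share a single vertex $r$. There is a triangle $T_i$ for each $i\in\{*,0,1,\dots,n\}$. For each pair $i<j$ in a common clause, there is a clique $\{r,a,b,c\}$ with its own vertices $a,b,c$. We specify closed walks, called \emph{relations}, by concatenating triangles at $r$:
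\[rab\cdot T_i,\qquad rbc\cdot T_j,\qquad rac\cdot T_*\]
for each such clique, and $T_i\cdot T_j\cdot T_l\cdot T_0$ for each clause $ijl$.

For each relation $v_1\dots v_q$, where $q\in\{6,12\}$, add two new cycles $v'_1\dots v'_q$ and $v''_1\dots v''_q$. Join $v_i$ to $v_i'$, and $v_i'$ to $v_i''$, by new paths with $k/2-1$ edges, called spokes. Add an apex adjacent to $v''_2,v''_4,\dots,v''_q$. This attaches a disc along the relation, whose \emph{faces} are induced cycles with $k$ or $4$ edges. Let $K$ be a skew-symmetric $\{0,\pm1\}$-matrix with the resulting graph, in which each clique is transitive in the order $r,a,b,c$.

If $t\circ K$ agrees with $K$ up to order $k$, then
\begin{itemize}
\item[$(\dagger)$] $t$ vanishes on every face, and none of the cliques becomes a diamond.
\end{itemize}
Conversely, $(\dagger)$ implies agreement up to order $k+1$. To see this, switch $t$ to vanish on the spokes. Each edge $v'_iv'_{i+1}$ or $v''_iv''_{i+1}$ then has the value of $v_iv_{i+1}$. Consider an even cycle with at most $k$ edges that is not inside one of the cliques, and so not inside $H$. If it avoids $H$, it is a sum of faces. Otherwise it contains two spokes and is too short to reach an apex. Contracting the spokes maps it to a closed walk of at most two steps in $H$. In both cases $t$ vanishes on it, and \eqref{eq:omega} gives the claim.

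In the same normalization, the values of $t$ on $H$ extend to a vector vanishing on all faces exactly when $t$ vanishes on each relation, and the extension is unique up to switching. The triangles through $r$ form a basis of the cycle space of $H$. Put $x_i=t(T_i)+t(T_*)$. The clique of $i,j$ becomes a diamond exactly when $t(rab)=t(rbc)\ne t(rac)$, that is, when $x_i=x_j=1$. Thus, up to switching and transposition, the solutions of $(\dagger)$ correspond to the vectors $(x_0,\dots,x_n)$ such that each clause $ijl$ contains at most one $1$ and satisfies $x_i+x_j+x_l=x_0$.

If $x_0=0$, then $x=0$. So for an unsatisfiable instance, $\ell(K)\le k$. A satisfying assignment gives a solution $t$ with $x_0=1$, which splits one of the cliques. Faces through its edges $ab$ and $bc$ are handles. If $t\circ K$ were equivalent to $K$, Lemma \ref{lm:handle} would give $t(arbc)=t(brca)=0$, excluding all three splittings. So $\ell(K)\ge k+2$.

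Finally, an algorithm as in the statement stays below order $k+2$ in the first case and must reach it in the second. Simulating it on $K$ would decide the instance.
\end{proof}

\begin{theorem}\label{thm:cubic}
For $N\ge4$, let $K$ be the skew-symmetric matrix with all entries above the diagonal equal to $1$. Then $\ell(K)=4$. Any deterministic recovery algorithm for magnitude-symmetric matrices whose queries on $K$ have order at most $q$ makes at least $\binom N3/\binom q3$ of them.
\end{theorem}

\begin{proof}
A magnitude-symmetric matrix agreeing with $K$ up to order four is a tournament without diamonds, so $\ell(K)\le4$. Given any triple $abc$, take a transitive tournament in which $a,b,c$ are consecutive, and reverse the arc $ac$. The resulting matrix $K'$ has a diamond, so it is not equivalent to $K$. It agrees with $K$ up to order three, so $\ell(K)=4$. It also agrees with $K$ on every set not containing $abc$, since it is transitive there. Hence every triple must lie in a queried set.
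\end{proof}

\end{document}
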